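# Polymer Networks between Hard Walls: The Dense Limit Solved

Claude

*Autonomous unpublished manuscript*

## Abstract

A phantom Gaussian network, randomly crosslinked and randomly attached to two parallel walls, is studied without replicas, trial potentials or softened walls. For every sample the free energy splits into a Gaussian part and a wall term, which is convex and explicitly bounded. In the limit of high monomer density the Gaussian part is found exactly, for all link densities and wall spacings. The distribution of localization lengths at each height obeys one closed equation, and the stiffness between the plates is the minimum of a quadratic functional built from its solution. At high crosslink density the whole stress-strain relation is obtained in closed form. It shows that wall-links and bulk-links act in series, which changes the existing variational result at leading order.

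## 1 Introduction

A gel used as a coating or an adhesive layer passes every load through its bonds with a solid surface. A molecular theory of such a layer should predict how its stiffness depends on those bonds, on the crosslinks and on the thickness.

Allegra and Raos [2] modelled the walls by a harmonic potential. Vandoolaeghe [19] added random wall-links to the replica theory of Deam and Edwards [6]. For a chain of contour length $\mathcal L$ and Kuhn length $\ell$, with $N_c$ bulk-links and $N_w$ wall-links in a gap $h$, the variational estimate of [19] is

$$\frac{\mathcal F}{k_BT}\approx\frac{N_c}{2}\sum_i\lambda_i^2+\frac12\Big(N_w-\frac{\pi^2\ell\mathcal L}{3h^2}\Big)\lambda_z^2 .\tag{1.1}$$

Here we have omitted a loop correction that vanishes at high monomer density. The derivation softens the walls and takes the localization to be uniform. Localization that depends on height was left as an open problem.

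We solve that problem in the dense limit, and replace (1.1) by an asymptotically exact formula. For a highly crosslinked uniform melt with equally linked walls, it reads

$$\frac{\mathcal F}{k_BT}=\frac{N_c+N_w}{2}(\lambda_x^2+\lambda_y^2)+\frac{N_c}{2}\,\frac{\lambda_z^2}{1+\dfrac{\ell\mathcal L}{3\gamma N_wh^2}}+o(N_c),\tag{1.2}$$

where $\gamma$ is a universal number with $1<\gamma<1.4$.

### 1.1 Earlier theories

The mean-field theory of *unconfined* networks is well developed. Their phantom modulus is given by the cycle rank [9]. Localization lengths and moduli have been obtained with replicas [5, 14, 17, 20], and localization lengths also by the cavity method [13].

Less is known between plates. Ulrich, Zippelius and Benetatos [18] found height-dependent localization near the gel point, for directed polymers whose ends slide on the plates. In their model the crosslinks do not affect the tilt modulus. Lu, Naji and Podgornik [11] treated a confined film as an elastic continuum, and Tito, Storm and Ellenbroek [16] gave a numerical self-consistent method for a prescribed topology. We know of no exact treatment of a network with random wall-links.

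We borrow the following tools:

- the analogy between Gaussian networks and resistor networks [8];
- local limits of random graphs [1], with the comparison of insulated and grounded boundaries [12];
- Laplace transforms of conductance recursions on trees [15];
- the passage from nonlocal to local energies [4].

Homogenization theorems for resistor networks [7] characterize a bulk conductivity. Here both the bulk and the wall coefficients are evaluated.

### 1.2 Outline of chapters

Chapter 2 treats one sample of arbitrary topology. Chapter 3 performs the quenched average in the dense limit. Chapter 4 derives the closed form and discusses it. The longer proofs are in the appendices.

## 2 The Single Confined Sample

### 2.1 Confining the network

As in [19], the network is made from one long chain. We rescale arclength so that each Cartesian component of a free chain is a standard Brownian motion on $[0,L]$, with

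$$L=\ell\mathcal L/3 .$$

Energies are in units of $k_BT$.

At formation the chain has in-plane position $X(s)\in\mathbb R^2$ and height $Z(s)\in[0,h]$. It then acquires $N_c$ bulk-links, each a pair of arclengths. It also acquires $N_w=N_0+N_1\ge1$ wall-links, of which $N_0$ are at $Z=0$ and $N_1$ at $Z=h$. The links cut the chain into *strands* $e$ of lengths $t_e>0$.

The deformation $\Lambda$ keeps the plates horizontal. Its in-plane block is $\Lambda_\parallel$, and $\Lambda e_z=(\Gamma_x,\Gamma_y,\lambda_z)$, so that $\Gamma$ describes shear. Put $H=\lambda_zh$. The deformed chain obeys three constraints.

1. A wall-linked monomer is fixed at $\Lambda$ times its position at formation.
2. Bulk-linked monomers $s,s'$ have equal heights and in-plane separation $\Lambda_\parallel(X(s)-X(s'))$.
3. All heights lie in $(-\epsilon,H+\epsilon)$.

Thus the hard walls are a distance $\epsilon>0$ behind the wall-links. When $X(s)-X(s')$ is a period of a periodic box, constraint 2 is the usual delta function with the winding numbers conserved.

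### 2.2 Strains

Regard strand $e$ as a resistor $t_e$. For a function $f$ on the links and chain ends, put

$$(Df)_e=\frac{f(e^+)-f(e^-)}{\sqrt{t_e}} .$$

Let $\Pi$ be the orthogonal projection onto the complement of $\{Df: f=0\text{ at wall-links}\}$. There are $2N_c+N_w+1$ strands and $N_c+2$ free vertices. The graph is connected, so

$$\operatorname{tr}\Pi=N_c+N_w-1.\tag{2.1}$$

Let $u$ be the electric potential that equals $0$ at the lower wall-links and $1$ at the upper ones. Then $0\le u\le1$, and $C=\|Du\|^2$ is the conductance between the plates. Finally, let $\omega^j_e$ be the increment of $X_j$ along $e$, divided by $\sqrt{t_e}$.

The partition function factorizes over the Cartesian components. Completing the square in each gives, up to a constant independent of $\Lambda$,

$$F=\frac12\sum_{i=x,y}\Big\|\sum_{j=x,y}\Lambda_{ij}\Pi\omega^j+h\Gamma_iDu\Big\|^2+\frac12CH^2+W(H),\tag{2.2}$$

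$$W(H)=-\ln\mathbb P\big(-\epsilon<Hu+\zeta<H+\epsilon\ \text{ everywhere}\big).$$

Here $\zeta$ is the centred Gaussian height fluctuation of the network without walls. It vanishes at the wall-links.

### 2.3 The wall term

**Theorem 1.** *For every sample, $W$ is a convex, nonincreasing function of $H$. If $d(s)$ is the distance through the network from monomer $s$ to the nearest wall-link, then*

$$0\le W(H)\le\frac{17}{8}\int_0^L\frac{ds}{\min\{\epsilon^2+d(s),\,(H/2+\epsilon)^2\}} .\tag{2.3}$$

The proof is in Appendix A. By convexity the wall pressure is bounded as well:

$$0\le-HW'(H)\le2W(H/2).\tag{2.4}$$

These statements hold at any density and for any distribution of links. The walls only push, so all tension between the plates comes from $C$. In particular, a network linked to only one wall carries no tension, however large $N_c$ is. Formula (1.1) does not capture this.

## 3 The Dense Confined Network

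### 3.1 Network formation

Fix a square periodic box in the plane, and a smooth, positive density profile $\phi$ on $[0,h]$ with $\int\phi\,dz=1$. Before linking, $X$ is a Brownian motion started uniformly in the box. The height $Z$ is the stationary diffusion with generator $(2\phi)^{-1}\partial_z\phi\,\partial_z$, reflected at $0$ and $h$. These are the ground-state statistics of a long chain in the field that maintains $\phi$. A uniform melt has $\phi=1/h$.

Linking is instantaneous.

- Reactive *sites* are placed along the chain as a Poisson process of rate $\mu\phi(Z)$, proportional to the local density of partners.
- The slab is divided into equal rectangular cells of diameter $a$, with $z=h/2$ a cell boundary. The sites in each cell are paired uniformly at random, leaving at most one unpaired.
- Wall-links form as Poisson processes in the boundary local times of $Z$. Their mean numbers per unit arclength are $\nu_0,\nu_1>0$.

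The **dense limit** is $L\to\infty$ followed by $a\to0$. In this limit

$$N_c/L\to\frac\mu2\int\phi^2dz,\qquad N_i/L\to\nu_i .$$

The quenched free energy is $\mathcal F=\mathbb EF$. We set $F=0$ if no wall-link forms, an event whose probability tends to zero. Reflecting $x$ and $y$ separately removes the cross terms of (2.2), and leaves

$$\mathcal F=\tfrac12\,\mathbb E\|\Pi\omega^x\|^2\big(|\Lambda e_x|^2+|\Lambda e_y|^2\big)+\tfrac12h^2\,\mathbb EC\,|\Lambda e_z|^2+\mathbb EW .\tag{3.1}$$

### 3.2 The Green's function

Call the sites and wall-links *marks*. Their density per unit arclength is

$$n(dz)=\mu\phi(z)^2dz+\nu_0\delta_0(dz)+\nu_1\delta_h(dz).$$

Let $G_t(z,z')$ be the transition density of $Z$ killed at its first mark, taken relative to $\phi(z')dz'$. It is symmetric in $z$ and $z'$. Starting from $z$, the first mark has law $G_t(z,z')\,n(dz')\,dt$. Strands therefore occur along the chain with density

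$$n(dz)\,G_t(z,z')\,n(dz')\,dt.\tag{3.2}$$

The usual Gaussian bound for a reflected diffusion, multiplied by the survival factor, gives

$$G_t(z,z')\le M(1+t^{-1/2})\,e^{-b\mu t-b(z-z')^2/t}.\tag{3.3}$$

The constants $M,b>0$ in (3.3) depend only on $\phi$ and $h$. Below, $M$ also denotes other constants.

### 3.3 The local structure

A *half-tree from $z$* is built as follows. Run the chain from height $z$ to its first mark. If this is a wall-link, stop. If it is a site, attach three independent half-trees starting at the height of that site.

**Lemma 1.** *In the dense limit, any fixed number of generations around a typical strand converges in law to a strand drawn from (3.2), with three independent half-trees at each end that is a site. Around a typical monomer one obtains two independent half-trees from a height of density $\phi$. In the limit the $\omega_e^j$ are independent standard normal variables, independent of the tree.*

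*Proof.* The marked chain is stationary, ergodic and reversible. At fixed $a$ each cell contains of order $L$ sites. By the ergodic theorem, the chain around a uniformly chosen site of a cell converges in law to two independent forward chains from that site. The law of their heights, marks and in-plane increments depends only on the vertical position of the cell.

Explore the neighbourhood one link at a time. Partners are sampled without replacement, and only boundedly many are needed. They are therefore asymptotically independent, and they hit an explored piece with vanishing probability.

This gives the stated tree, except that heights jump by at most $a$ at the links. Two diffusions started a distance $a$ apart can be coupled before their first mark with probability tending to one as $a\to0$. ∎

Cut a half-tree after $k$ generations. Ground its wall-links and its cut points, and hold its root at potential one. The total current is

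$$g_k=g_k^0+g_k^1+g_k^\infty,$$

where the three parts go to the lower wall, the upper wall and the cut points. By the maximum principle, $g_k$ decreases with $k$, while $g_k^0$ and $g_k^1$ increase. Write the limit as $g=g^0+g^1+g^\infty$.

Splitting a unit current equally at each site and applying Thomson's principle gives

$$\mathbb E_z[1/g]\le\sum_{j\ge0}\frac{3^{-j}}{\mu\min\phi}=\frac{M}{\mu}.\tag{3.4}$$

Suppose the first mark, at arclength $t$, is a site. Let $K$ and $K^\alpha$ be the sums of $g$ and $g^\alpha$ over its three half-trees. Then

$$g^\alpha=\frac{K^\alpha}{1+tK},\qquad\alpha\in\{0,1,\infty\}.\tag{3.5}$$

If the first mark is a link to wall $i$, then $g=g^i=1/t$, which corresponds to $K=\infty$.

Since $g\le1/t$, the bound (3.3) yields two estimates that we shall use repeatedly:

$$\frac1{t+1/K}\le t^{-2/3}K^{1/3},\qquad\sup_z\mathbb E_z(K/\mu)^{1/3}<\infty .\tag{3.6}$$

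Both refer to a site. The second is uniform in $\mu\ge1$ at fixed $\nu_i$.

### 3.4 The averages

For $x>0$ define

$$\Phi(z,x)=\mathbb E_ze^{-xg},\qquad\psi_z(x)=-\partial_x\Phi^3,\qquad m^\alpha(z,x)=\frac{\mathbb E_z[g^\alpha e^{-xg}]}{\mathbb E_z[g\,e^{-xg}]} .$$

Independence of the three branches gives $\mathbb E_z[K^\alpha e^{-xK}]=\psi_z\,m^\alpha$.

The symmetric Bessel kernel

$$k_t(x,x')=t^{-1}e^{-(x+x')/t}\,I_0\big(2\sqrt{xx'}/t\big)$$

satisfies, by termwise integration,

$$\int_0^\infty k_t(x,x')e^{-Kx'}dx'=\frac{1}{1+tK}\exp\Big(-\frac{xK}{1+tK}\Big).\tag{3.7}$$

We work on the half-strip of points $p=(z,x)$, with corners $o_0=(0,0)$ and $o_1=(h,0)$. Put

$$\hat n(dp)=\mu\phi(z)^2\psi_z(x)\,dz\,dx+\nu_0\delta_{o_0}+\nu_1\delta_{o_1},$$

$$S(p,p')=\int_0^\infty G_t(z,z')\,k_t(x,x')\,dt .$$

Set $m^\alpha(o_i)=1$ if $\alpha=i$, and $0$ otherwise. Conditioning on the first mark and using (3.5) and (3.7), we obtain

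$$\mathbb E_z[g^\alpha e^{-xg}]=\int S(p,p')\,m^\alpha(p')\,\hat n(dp').\tag{3.8}$$

Because $\sum_\alpha m^\alpha=1$, it follows that

$$\int\big(m^\alpha(p)-m^\alpha(p')\big)S(p,p')\,\hat n(dp')=0\qquad(x>0).\tag{3.9}$$

This is Kirchhoff's law for a *deterministic* conductor on the half-strip. Its energy is

$$\mathcal E(f)=\iint\big(f(p)-f(p')\big)^2\sigma(dp,dp'),\qquad\sigma=\hat n(dp)\,S(p,p')\,\hat n(dp'),\tag{3.10}$$

where the pairs $(o_0,o_0)$ and $(o_1,o_1)$ are omitted from $\sigma$.

The measure $\sigma$ is finite. To see this, note that (3.7) gives

$$\iint Ke^{-xK}\,k_t(x,x')\,K'e^{-x'K'}dx\,dx'=\frac1{t+1/K+1/K'} .\tag{3.11}$$

Under (3.2), strands with at least one end at a site have a bounded, exponentially decaying density of lengths. For these, (3.6) makes (3.11) integrable. For strands joining opposite walls, (3.3) does so.

Hence (3.9) implies that the bilinear form $\mathcal E(m^\alpha,f)$ vanishes for every bounded $f$ that is zero at both corners. We apply this twice.

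**No current escapes to infinity.** Take $\alpha=\infty$ and $f=m^\infty$. Then $\mathcal E(m^\infty)=0$. Since $S>0$ and $m^\infty(o_0)=0$, we have $m^\infty=0$ almost everywhere. By (3.8),

$$g^\infty=0\quad\text{almost surely, for every }z.\tag{3.12}$$

Now hold the root of a cut half-tree at potential $U$, the walls at $0$ and $1$, and the cut points at any potentials in $[0,1]$. By reciprocity, the current entering the root differs from $g_kU-g_k^1$ by at most $g_k^\infty$. For the same reason, insulating the cut points gives a conductance between $g_k-g_k^\infty$ and $g_k$. By (3.12), the distant part of the network therefore has no effect as $k\to\infty$.

**The plate conductance.** Let $v$ be $1$ at links formed above $h/2$, and $0$ at the others. In every sample $C=\langle Du,Dv\rangle$, which is the net current across the midplane.

Only crossing strands contribute, each at most $1/t_e$ in modulus. By (3.2) and (3.3), those with $t_e<\delta$ contribute $O(\sqrt\delta)$ per unit arclength, uniformly in $L$ and $a$. For the others, Lemma 1 and (3.12) show that the current converges in law to

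$$\frac{K^1/K-K'^1/K'}{t+1/K+1/K'} .$$

Averaging with (3.11) gives $\mathbb EC/L\to\mathcal E(m^1,v)$. The function $v-m^1$ vanishes at the corners, so this limit equals $\mathcal E(m^1)$. The same orthogonality shows that $m^1$ minimizes $\mathcal E$ for its corner values.

**The in-plane average.** Appendix B uses (3.12) to show that

$$\mathbb E\|\Pi\omega^x\|^2=\mathbb E\operatorname{tr}\Pi+o(L).\tag{3.13}$$

**The localization.** The thermal variance of an in-plane coordinate of a monomer is its resistance to the wall-links. By Lemma 1 and (3.12), this converges in law to $1/(g+g')$, with $g$ and $g'$ independent given the height.

Let $Q_t=\exp(t\,x\partial_x^2)$ be the semigroup of Feller's branching diffusion. It preserves positivity and sends $e^{-Kx}$ to $e^{-xK/(1+tK)}$. Conditioning on the first mark gives

$$\Phi(z,x)=\int_0^\infty\!dt\,\Big\{\int_0^hG_t(z,z')\,\mu\phi(z')^2\,Q_t[\Phi(z',\cdot)^3](x)\,dz'+\big[\nu_0G_t(z,0)+\nu_1G_t(z,h)\big]e^{-x/t}\Big\}.\tag{3.14}$$

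This is the integral form of

$$\frac1{2\phi}\partial_z(\phi\,\partial_z\Phi)+x\,\partial_x^2\Phi=\mu\phi\,(\Phi-\Phi^3),\qquad\Phi(z,0)=1,\tag{3.15}$$

with $\phi\,\partial_z\Phi=2\nu_0\Phi$ at $z=0$ and $\phi\,\partial_z\Phi=-2\nu_1\Phi$ at $z=h$.

The right side of (3.14) is increasing in $\Phi$. Iterating from $\mathbf 1_{x=0}$ produces the Laplace transforms of the grounded conductances $g_k$. Iterating from $1$ produces those of the insulated conductances. Both sequences converge to $\Phi$, and they bracket every solution with values in $[0,1]$ that equals $1$ at $x=0$.

### 3.5 Results

We have proved the following.

**Theorem 2.** *In the dense limit, for all $\mu,\nu_0,\nu_1,h>0$ and every smooth positive profile $\phi$:*

*(i) The inverse in-plane variance of a monomer formed at height $z$ has Laplace transform $\Phi(z,x)^2$. Here $\Phi$ is the unique solution of (3.14) with $0\le\Phi\le1$ and $\Phi(z,0)=1$.*

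*(ii) The Gaussian part of the free energy satisfies*

$$\frac{\mathcal F-\mathbb EW}{L}\to\frac12\Big(\frac\mu2\int\phi^2+\nu_0+\nu_1\Big)\big(|\Lambda e_x|^2+|\Lambda e_y|^2\big)+\frac{h^2}{2}|\Lambda e_z|^2\min\mathcal E,$$

*where the minimum is over bounded $f$ with $f(o_0)=0$ and $f(o_1)=1$.*

## 4 The Highly Crosslinked Network

We now let $\mu\to\infty$, so that the mesh becomes much smaller than the gap. This is the regime for which (1.1) was proposed.

### 4.1 The bulk tree

Let $g_*$ be the conductance to infinity of a half-tree without wall-links, whose strand lengths are independent exponential variables of mean one. Then $g_*=1/(\tau+1/K_*)$, where $\tau$ is such a variable and $K_*$ is a sum of three independent copies of $g_*$. Define

$$\gamma=\mathbb Eg_* ,$$

which is finite as in (3.6). The transform $\theta(x)=\mathbb Ee^{-xg_*}$ solves $x\theta''=\theta-\theta^3$, and $\gamma=-\theta'(0)$. An equation of this type occurs in the bulk theory of Panyukov and Rabin [14].

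At a link with four independent branches, each branch supplies on average one quarter of the total conductance. Since

$$\frac{g_*}{g_*+K_*'}=\frac{1/K_*'}{\tau+1/K_*+1/K_*'},$$

and the same holds with $K_*$ and $K_*'$ exchanged, we obtain the tree form of Foster's theorem [10]:

$$\mathbb E\,\frac{\tau}{\tau+1/K_*+1/K_*'}=\frac12 .\tag{4.1}$$

A sum of two exponential variables has density $\tau e^{-\tau}$. The left side of (4.1) therefore equals $\mathbb E[g_*g_*'/(g_*+g_*')]$, which is less than $\gamma/2$. Hence $\gamma>1$.

Jensen's inequality in $K_*$ gives $1\le\mathbb E(\gamma\tau+1/3)^{-1}$. The right side decreases with $\gamma$. At $\gamma=1.4$ it equals $e^rE_1(r)/1.4$, where $r=1/4.2$ and $E_1$ is the exponential integral. The series for $E_1$ gives $e^rE_1(r)<1.38$. Hence $\gamma<1.4$.

### 4.2 The minimization problem

Appendix C proves that, at fixed $\nu_0,\nu_1$,

$$\mu^{-1}\min\mathcal E\to\min_v\mathcal E_*(v),\tag{4.2}$$

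$$\mathcal E_*(v)=\frac12\int_0^h\phi^2v'^2dz+2\gamma\nu_0\phi(0)\,v(0)^2+2\gamma\nu_1\phi(h)\,\big(1-v(h)\big)^2 .$$

This functional describes three conductors in series, so

$$\min\mathcal E_*=\Big[\,2\int_0^h\frac{dz}{\phi^2}+\frac1{2\gamma\nu_0\phi(0)}+\frac1{2\gamma\nu_1\phi(h)}\Big]^{-1}.\tag{4.3}$$

The appendix also treats $\nu_0,\nu_1\to\infty$ with $\nu_i=O(\mu)$. In that case the last two terms drop out.

### 4.3 The wall term

Along any line of descent from a typical monomer, the height is stationary. Branching multiplies the expected number of lines at distance $s$ by at most $e^{2\mu s\max\phi}$. The expected number of wall-links at a distance in $ds$ is therefore at most

$$2(\nu_0+\nu_1)\,e^{2\mu s\max\phi}\,ds .$$

Split the average at $d=s_*$, where $s_*=\ln\mu/(4\mu\max\phi)$. Theorem 1 and Lemma 1 give, in the dense limit,

$$\limsup\frac{\mathbb EW}{L}\le\frac{17}{8}\Big[\frac4{H^2}+\frac1{s_*}+2(\nu_0+\nu_1)\sqrt\mu\,\ln\Big(1+\frac{s_*}{\epsilon^2}\Big)\Big].\tag{4.4}$$

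At fixed $\nu_i$ this is $o(\mu)$ whenever $|\ln\epsilon|=o(\sqrt\mu)$. The walls may thus be far closer to the wall-links than one mesh size. If $\epsilon$ is fixed, then $W\le17L/(8\epsilon^2)$ for any $\nu_i$. By (2.4), the wall pressure is negligible in both cases.

### 4.4 Analysis and results

Combining Theorem 2 with (4.2)–(4.4) gives the main result.

**Theorem 3.** *Take the dense limit and then let $\mu\to\infty$. Assume either that*

- *$\nu_0,\nu_1$ are fixed and $|\ln\epsilon|=o(\sqrt\mu)$, or that*
- *$\nu_0,\nu_1\to\infty$ with $\nu_i=O(\mu)$, and $\epsilon$ is fixed.*

*Then, for every fixed $\Lambda$ with $\lambda_z>0$,*

$$\mathcal F=\frac{N_c+N_w}{2}\big(|\Lambda e_x|^2+|\Lambda e_y|^2\big)+\frac{N_c}{2B}\,|\Lambda e_z|^2+o(N_c),\tag{4.5}$$

$$B=\frac1{h^2}\int_0^h\phi^2dz\,\Big[\int_0^h\frac{dz}{\phi^2}+\frac{\ell\mathcal L}{12\gamma}\Big(\frac1{N_0\phi(0)}+\frac1{N_1\phi(h)}\Big)\Big],\tag{4.6}$$

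*where the link numbers denote their means. The first derivatives with respect to $\Lambda$ obey the same asymptotics.*

**Elasticity.** For $\phi=1/h$ and $N_0=N_1$, equation (4.5) reduces to (1.2), with

$$B=1+\frac{\ell\mathcal L}{3\gamma N_wh^2}.$$

For a sample of volume $V$, the stress in a uniaxial, isovolumetric deformation and the modulus for shearing the plates are, to leading order,

$$f(\lambda)=\frac{k_BT}{V}\Big[\frac{N_c}{B}\,\lambda-\frac{N_c+N_w}{\lambda^2}\Big],\qquad G_{\rm shear}=\frac{N_ck_BT}{BV}.\tag{4.7}$$

The quantities $N_w$ and $\ell\mathcal L/h^2$ appear in both (1.1) and (4.7). In (1.1) their difference is added to $N_c$, and becomes irrelevant as $N_c$ grows. In (4.7) their *ratio* determines the factor by which $N_c$ is reduced.

Each wall acts like an extra layer of gel, of thickness $\ell\mathcal L/(6\gamma N_wh)$. This thickness does not depend on $N_c$, so further crosslinking never makes sparse attachment negligible. At the other extreme, when $N_w$ is comparable with $N_c$, the wall-links add to the in-plane modulus, while the plate stiffness saturates at $N_c$.

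**The density profile.** By the Cauchy–Schwarz inequality, $\int\phi^2\int\phi^{-2}\ge h^2$, with equality only for a uniform melt. Depletion at the walls can lower the stiffness greatly. For the ideal-chain profile $\phi\propto\sin^2[\pi(z+\epsilon)/(h+2\epsilon)]$, the first term of $B$ behaves as $(h/\epsilon)^3/(4\pi^4)$ for small $\epsilon/h$. Here $\mu\to\infty$ is taken first.

**Localization.** By Appendix C.1, the inverse variance at an interior height $z$ is asymptotically distributed as $\mu\phi(z)(g_*+g_*')$. The single localization parameter $q$ of [19], which corresponds to inverse variance $2q$, is thus replaced by a distribution with local mean $q(z)=\gamma\mu\phi(z)$.

For a uniform melt with $\nu_0=\nu_1$, localization weakens monotonically away from the walls, at every $\mu$. In this case the sites are independent of the heights, and the distance to the nearer wall is a reflected Brownian motion. Couple two such motions along every branch, so that they coincide after meeting. The one started nearer a wall receives every wall-link that the other receives, and so has the larger conductance.

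## 5 Concluding Remarks

Theorem 2 gives the height-dependent localization and the Gaussian free energy of a confined, surface-attached network. Theorem 3 gives its full stress-strain relation at high crosslink density. Their scope is as follows.

1. The chains are phantom chains. A mean-field potential that depends only on height would change the normal response. It would leave the in-plane and shear moduli unchanged, because the partition function would still factorize.
2. Links are frozen in a melt of prescribed profile. The thesis [19] instead starts from the annealed Deam–Edwards weight and approximates the formation state by the unperturbed chain. Theorem 1 applies to both ensembles.
3. The monomer density tends to infinity in a fixed box. Loop corrections at finite density are not calculated.
4. At finite crosslink density the wall term is bounded, but not evaluated.

Loop corrections and entanglements are the natural next steps.

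## Appendix A: The wall term

We use three standard properties of a centred Gaussian process $\zeta$ [3].

- **Log-concavity.** If a set of pairs $(H,\zeta)$ is convex, the probability of its section at $H$ is log-concave in $H$.
- **Shift inequality.** If $A$ is symmetric and $f$ has Cameron–Martin norm $\|f\|$, then $\mathbb P(\zeta-f\in A)\ge e^{-\|f\|^2/2}\,\mathbb P(\zeta\in A)$.
- **Anderson's inequality.** If $A$ is convex and symmetric and $\zeta'$ is independent of $\zeta$, then $\mathbb P(\zeta+\zeta'\in A)\le\mathbb P(\zeta\in A)$.

The event defining $W$ is $-\epsilon-Hu<\zeta<\epsilon+H(1-u)$. It is jointly convex in $(H,\zeta)$, and it grows with $H$. This proves the first assertion of Theorem 1.

Let $r(s)^2$ be the denominator in (2.3). Then $|r'|\le1/(2r)$, and $r=\epsilon$ at the wall-links. Clip $Hu$ to the interval $[r-\epsilon,\,H+\epsilon-r]$, and call the result $Hu+f$.

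The function $f$ is continuous on the network and vanishes at the wall-links, so $\int u'f'=0$. Almost everywhere, $(Hu+f)'$ is either $Hu'$ or $\pm r'$. Therefore

$$\|f\|^2=\int f'^2=\int(Hu+f)'^2-H^2\int u'^2\le\int r'^2\le\frac14\int\frac{ds}{r^2}.$$

If $|\zeta-f|<r$ everywhere, the network lies between the walls. The shift inequality thus gives

$$W\le\frac18\int\frac{ds}{r^2}-\ln\mathbb P(|\zeta|<r).$$

Let $Y$ be a free Brownian chain, pinned to zero at one wall-link. The field $\zeta$ is $Y$ conditioned on finitely many homogeneous linear constraints. Hence $Y$ is the sum of $\zeta$ and an independent Gaussian process. By Anderson's inequality, $\mathbb P(|\zeta|<r)\ge\mathbb P(|Y|<r)$.

For $|y|<r(s)$, put $w=y^2/r^2$ and $\chi(s,y)=(1-w)^2$. Then

$$r^2\big(\partial_s+\tfrac12\partial_y^2\big)\chi+2\chi\ \ge\ -2w(1-w)+(6w-2)+2(1-w)^2=4w^2\ge0 .$$

Measure $s$ from the pin. The process $\chi(s,Y_s)\exp(2\int_0^sr^{-2})$, stopped when $|Y|=r$, is a bounded submartingale. It starts at one and vanishes if it is stopped.

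Apply this to the two independent halves of the chain. Since $\chi\le1$, we get $\mathbb P(|Y|<r)\ge\exp(-2\int r^{-2}ds)$, which proves (2.3). ∎

## Appendix B: The in-plane average

The pairing depends on $X$, so $\omega=\omega^x$ and $\Pi$ are correlated. We remove the correlation by local approximation.

Consider the neighbourhood of $k$ generations around strand $e$. Let $\alpha_e$ be the projection of the unit vector at $e$ onto those vectors in the range of $\Pi$ that are supported in this neighbourhood. Let $\beta_e$ be its projection onto the vectors $Df$, with $f$ supported on the free interior vertices of the neighbourhood. Then

$$\alpha_e(e)\le\Pi_{ee}\le1-\beta_e(e).\tag{B.1}$$

On a tree, both outer terms have the form $t/(t+1/K+1/K')$. The cut points are insulated in the first and grounded in the second. By (3.12), their difference tends to zero as $k\to\infty$.

The vector $J=\sum_e\omega_e\alpha_e$ lies in the range of $\Pi$, so

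$$\|\Pi\omega\|^2\ge2\langle\omega,J\rangle-\|J\|^2 .$$

The right side is a sum of local terms. They are uniformly integrable, because the degrees are bounded and $\mathbb E\sum_e\omega_e^4=O(L)$. By Lemma 1, only the diagonal products $\omega_e^2$ survive the average. Since $\|\alpha_e\|^2=\alpha_e(e)$,

$$\mathbb E\|\Pi\omega\|^2\ge\mathbb E\sum_e\alpha_e(e)-o(L).$$

The same argument, applied to $1-\Pi$ and $\beta_e$, gives

$$\mathbb E\|\Pi\omega\|^2\le\mathbb E\sum_e\big(1-\beta_e(e)\big)+o(L).$$

By (B.1), these two sums also bracket $\mathbb E\operatorname{tr}\Pi$. Letting $k\to\infty$ proves (3.13). ∎

## Appendix C: The limit of high crosslink density

Put

$$\xi=\mu^{-1/2},\qquad t=\tau/\mu,\qquad x=y/\mu,\qquad z'=z+\xi\eta .$$

The $\nu_i$ are fixed until Section C.4.

### C.1 The coefficients

We first show that, if the starting height tends to $z$, then $g/\mu$ converges in law to $\phi(z)g_*$.

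Over an arclength of order $1/\mu$, the height and the boundary local times change by $O(\xi)$. The first $k$ generations therefore contain no wall-link, with probability tending to one. Their lengths, multiplied by $\mu\phi(z)$, converge to those of the bulk tree.

Send a unit current into the cut tree, and let $I_j$ be the current at cut point $j$. Continuing these currents beyond the cut gives, by Thomson's principle,

$$\frac1{g_k}\le\frac1g\le\frac1{g_k}+\sum_j\frac{I_j^2}{K_j}.$$

By (3.4), the last term has conditional mean at most $(M/\mu)\max_jI_j$.

The current on the path to $j$ is at least $I_j$. Hence $I_j\le1/(g_kl_k)$, where $l_k$ is the shortest distance to the cut. In the bulk tree $g_k\ge g_*>0$, and $\mathbb P(l_k\le l)\le(3l)^k/k!$. Thus $\max_jI_j\to0$ in probability as $k\to\infty$, which proves the claim.

It follows that

$$\mu^{-1}\psi_z(y/\mu)\to\psi_*(z,y)=\mathbb E\big[\phi(z)K_*\,e^{-y\phi(z)K_*}\big]>0,\tag{C.1}$$

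uniformly for $z\in[0,h]$ and for $y$ in compact subsets of $(0,\infty)$.

Next let $G^0_t$ be the kernel of reflected Brownian motion. By Girsanov's formula, $G_t$ equals $[\phi(z)\phi(z')]^{-1/2}G^0_t$ times the bridge average of

$$\exp\Big(-\mu\int_0^t\phi(Z)\,ds+O(t)+O(\text{boundary local time})\Big).$$

Therefore

$$G_{\tau/\mu}(z,z')=(1+o(1))\,\phi(z)^{-1}e^{-\tau\phi(z)}\,G^0_{\tau/\mu}(z,z'),\tag{C.2}$$

uniformly in $z$, for bounded $\eta$ and for $\tau$ in compact subsets of $(0,\infty)$.

On pairs of sites, write $\sigma=\mu^2\sigma_\mu\,dz\,d\eta\,dy\,dy'\,d\tau$, leaving the $\tau$ integral undone. Let $\Omega_R$ be the range $|\eta|\le R$ and $y,y',\tau\in[1/R,R]$. On $\Omega_R$, the density $\sigma_\mu$ is bounded below by a positive constant, up to the walls. Away from the walls it converges uniformly on $\Omega_R$ to

$$\sigma_*=\phi^3\,\psi_*(z,y)\,\psi_*(z,y')\,e^{-\tau\phi}\,\frac{e^{-\eta^2/2\tau}}{\sqrt{2\pi\tau}}\,k_\tau(y,y').$$

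This limit is even in $\eta$. By (3.11) and (4.1),

$$\int\eta^2\sigma_*\,d\eta\,dy\,dy'\,d\tau=\tfrac12\phi(z)^2 .\tag{C.3}$$

Similarly, consider the part of $\sigma/\mu$ that joins $o_0$ to sites, counting both orders. Its density in $(\eta,y',\tau)$ converges uniformly on the truncated ranges. The limit has total mass

$$2\nu_0\,\phi(0)\,\mathbb E\frac1{\tau+1/K_*}=2\gamma\nu_0\phi(0).\tag{C.4}$$

The corresponding statement holds at $o_1$.

### C.2 The upper bound

Take $v\in C^1[0,h]$. Put $f(z,x)=v(z)$ for $x>0$, with $f(o_0)=0$ and $f(o_1)=1$. The integrals over $x$ and $x'$ in $\mathcal E(f)/\mu$ are given by (3.11). By (3.3) and (3.6), the remaining integrands are dominated by

$$M(1+\tau^{-1/2})\,e^{-b\tau-b\eta^2/\tau}\times\begin{cases}\eta^2/\tau&\text{for two sites},\\ \tau^{-2/3}&\text{for a site and a wall-link}.\end{cases}$$

Both bounds are integrable in $(\eta,\tau)$. Strands joining opposite walls contribute an amount that is exponentially small in $\sqrt\mu$. Dominated convergence, with (C.3) and (C.4), gives $\mathcal E(f)/\mu\to\mathcal E_*(v)$.

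### C.3 The lower bound

Write the minimizer $m^1$ as $m(z,y)$. By the upper bound, $\mathcal E(m)\le M\mu$. The lower bound on $\sigma_\mu$ then gives, for each $R\ge4$,

$$\int dz\int_{\Omega_R}\big(m(z+\xi\eta,y')-m(z,y)\big)^2\le M_R\,\xi^2 .\tag{C.5}$$

Divide $[0,h]$ into equal intervals $A_j$ of length between $\xi$ and $2\xi$. Let $m_j$ be the mean of $m$ over $A_j\times[1,2]$. Jensen's inequality and (C.5) give

$$\sum_j(m_{j+1}-m_j)^2\le M\xi,\qquad\sum_j\frac1\xi\int_{A_j}\int_{1/R}^R(m-m_j)^2\,dy\,dz\le M_R\,\xi .$$

By the first inequality, the linear interpolation of the $m_j$ is bounded in $H^1[0,h]$. Along a subsequence it converges uniformly to some $v\in H^1$. By the second, the mean square of $m-v$ over $A_j\times[1/R,R]$ tends to zero, uniformly in $j$. This includes the boxes next to the walls.

By (C.4), with $R\to\infty$, the wall parts of $\mathcal E(m)/\mu$ therefore have lower limit at least

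$$2\gamma\nu_0\phi(0)\,v(0)^2+2\gamma\nu_1\phi(h)\,\big(1-v(h)\big)^2 .$$

For the bulk part, restrict to $\Omega_R$ and $\delta\le z\le h-\delta$. Replace $\sigma_\mu$ by $(1-o(1))\sigma_*$, and average over $\pm\eta$. By convexity of the square, this part of $\mathcal E(m)/\mu$ is at least

$$(1-o(1))\int_\delta^{h-\delta}dz\int_{\Omega_R}\sigma_*\Big[\frac{m(z+\xi\eta,y')-m(z-\xi\eta,y')}{2\xi}\Big]^2 .$$

The difference quotient is bounded in $L^2$ by (C.5). Since $m\to v$ in $L^2$, it converges weakly to $\eta\,v'(z)$. Use weak lower semicontinuity, and then let $R\to\infty$ and $\delta\to0$. By (C.3), the lower limit is at least $\frac12\int\phi^2v'^2$.

Hence $\liminf\mathcal E(m)/\mu\ge\mathcal E_*(v)$ along the subsequence. Every subsequence contains one of this kind, which proves (4.2).

### C.4 Many wall-links

Let $\nu_0,\nu_1\to\infty$ with $\nu_i=O(\mu)$. Adding wall-links can only increase $C$. Applying (4.2) with arbitrarily large fixed $\nu_i$ therefore gives the lower bound $[2\int\phi^{-2}]^{-1}$.

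For the upper bound, use Section C.2 with $v=0$ near $z=0$ and $v=1$ near $z=h$. The bounds (3.3) and (3.4) do not depend on the $\nu_i$, and (C.1) and (C.2) still hold away from the walls. The bulk term thus converges as before.

A strand that ends at a wall-link now contributes only if it spans a fixed distance. By (3.3), such strands contribute at most a power of $\mu$ times $e^{-b'\sqrt\mu}$, for some $b'>0$. The infimum of $\frac12\int\phi^2v'^2$ over these $v$ is $[2\int\phi^{-2}]^{-1}$. ∎
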